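# Exact Threshold Field for Spin Canting in Magnets with Competing Double Exchange and Superexchange Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the two-sublattice canted state is the true ground state of a classical double exchange–superexchange magnet in a magnetic field. All spin configurations are allowed to compete, in any dimension $d\ge2$, with or without Berry phases. We prove that there is a finite threshold field above which the canted metal is the unique ground state, and below which it is not a ground state. The threshold is found up to a bounded error, uniformly in bandfilling and canting angle. It diverges logarithmically for a half-filled band and strong superexchange. On the square lattice it always exceeds a fixed fraction of the hopping, so that, contrary to mean field theory, an infinitesimal field never stabilizes canting.

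## I. INTRODUCTION

In the doped manganites, carrier-mediated double exchange competes with antiferromagnetic superexchange. De Gennes [1] proposed that the outcome is a canted arrangement of two sublattices. Golosov, Norman and Levin (GLN) [2] showed, within a single-site mean field theory, that a local degeneracy destroys canting at zero field $H$ and leaves undersaturated order in its place. In their theory any $H>0$ restores the canted state at temperatures $T\lesssim H$, provided the bandfilling is not too small.

Later work found several ways in which canting fails. At low filling the canted state phase-separates [3,4]. At zero field, flux states [5] and island phases [6,7] have lower energy over wide parameter ranges. Spin-wave calculations display the local degeneracy [8] and show that the canted state remains unstable in weak fields [9]. These studies rest on trial states, small fluctuations, or simulations. To our knowledge, none proves that the canted state is ever the ground state, or gives the field needed to make it so. We do both here.

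We consider, on the lattice $\mathbb Z^d$ with $d\ge 2$,

$$
\mathcal H=-t\sum_{\langle ij\rangle}\left(t_{ij}c_i^\dagger c_j+{\rm h.c.}\right)+J\sum_{\langle ij\rangle}\vec S_i\cdot\vec S_j-H\sum_iS_i^z ,\tag{1}
$$

where the $\vec S_i$ are unit vectors and $J>0$. Two forms of the hopping factor are treated:

$$
\text{(R)}\quad t_{ij}=\cos(\theta_{ij}/2),\qquad\qquad \text{(B)}\quad t_{ij}=z_i^\dagger z_j .\tag{2}
$$

Here $\theta_{ij}$ is the angle between the spins, and $z_i$ is the unit spinor along $\vec S_i$. Model (R) is that of GLN, with $t=t_0/2$. Model (B) retains the Berry phases [10]. We set $t=1$. The letter $C$ denotes constants that depend only on $d$, and $\ln_+y=\max(\ln y,0)$.

Section II states the results, Section III proves them, and Section IV describes the phase diagram. The technical estimates are derived in the Appendices.

## II. EXACT ENERGY COST OF A DISTORTION

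A *state* consists of a spin configuration of arbitrary even period and a one-body density matrix $0\le\rho\le1$ with the same period. We write ${\rm tr}$ for the trace per site, and $\langle\cdots\rangle$ for a sum over sites or bonds divided by the number of sites. Any configuration of a box of side $L$ can be repeated periodically, at an energy cost $O(L^{d-1})$ per box. Periodic states therefore suffice in the thermodynamic limit, and they include phase-separated ones.

Let $\epsilon$ be the hopping operator of the ferromagnet, with spectrum $\epsilon_k=-2\sum_\alpha\cos k_\alpha$ and density of states $\nu$. At filling $0<x<1$, let $\mu$ be its Fermi level and $\Pi$ the projector on its Fermi sea. Set $W=-{\rm tr}\,\epsilon\Pi$, which is the $|E_0|$ of GLN. Its value at $x=1/2$ is denoted $W_*$; in 2D, $W_*=8/\pi^2$.

In the canted state $\vec S_i=\tau\hat z\pm\sqrt{1-\tau^2}\,\hat n$ on the two sublattices, with $\hat n\perp\hat z$. The optimal $\tau=\cos\gamma$ and the energy per site are

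$$
\tau=\frac{W+H}{4dJ},\qquad \mathcal E_{\rm can}=-2dJ\tau^2-dJ .\tag{3}
$$

We assume $0<\tau\le1$, and use $(x,\tau,H)$ as the independent parameters. For an arbitrary state define

$$
\vec m_{ij}=\tfrac12(\vec S_i+\vec S_j),\qquad \vec\eta_{ij}=\vec m_{ij}-\tau\hat z,\qquad \mathcal D=\langle|\vec\eta|^2\rangle,\qquad M=\langle S^z\rangle .
$$

The quantity $\mathcal D$ vanishes only for the canted configurations.

Let $h_{ij}=-t_{ij}$ on bonds. We have $\vec S_i\cdot\vec S_j=2|\vec m_{ij}|^2-1$ and $\langle|\vec m|^2\rangle=\mathcal D+2d\tau M-d\tau^2$. Hence every state of filling $x$ obeys

$$
\mathcal E-\mathcal E_{\rm can}=\frac{W+H}{2d\tau}\,\mathcal D-\Gamma,\qquad 
\Gamma=-{\rm tr}\,h\rho+\tau\mu\,({\rm tr}\rho-x)-WM .\tag{4}
$$

If $\mathcal D=0$, then $\Gamma\le0$. Neither $\Gamma$ nor $\mathcal D$ depends on $H$, so we may define

$$
H_c(x,\tau)=\sup_{\mathcal D>0}\frac{2d\tau\,\Gamma}{\mathcal D}-W .\tag{5}
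$$

The supremum is the same whether or not ${\rm tr}\rho=x$ is imposed. To see this, fill a small fraction $f$ of space, in wide slabs, with a state of any density. Fill the rest with the canted state at the density that restores $x$. Since $dW/dx=-\mu$, the canted part contributes $o(f)$ to $\Gamma$. The ratio in (5) is thus reproduced as the slabs widen and $f\to0$.

Our results hold for both models (R) and (B).

**Theorem 1.** *For all $d\ge2$, $0<x<1$ and $0<\tau\le1$,*

$$
\big|H_c(x,\tau)-W_*\,\ell\,\big|\le C,\qquad 
\ell=\ln_+\frac1{\max(|\mu|,\sigma)},\qquad \sigma=\tau\sqrt{1+\ln(1/\tau)} .\tag{6}
$$

*Every state of filling $x$ satisfies*

$$
\mathcal E-\mathcal E_{\rm can}\ge\frac{H-H_c}{2d\tau}\,\mathcal D .\tag{7}
$$

*For $H>H_c$ the canted state is the only periodic ground state, up to rotations about the field. For $H<H_c$ it is not a ground state.*

**Theorem 2.** *In 2D, $H_c(x,\tau)>0.003$ for all $x$ and $\tau$.*

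Equation (7) and the last two statements of Theorem 1 follow from (4) and (5). The substance of that theorem is Eq. (6), which shows in particular that $H_c$ is finite.

## III. THE THRESHOLD FIELD

**1. Reduction to a site field.** Put $\vec n_{ij}=(\vec S_i-\vec S_j)/2$. The spins have equal lengths, so $\vec n\cdot\vec m=0$. Since $|\vec n|\le1$, this gives

$$
|n^zm^z|\le|\vec m^\perp|,\qquad \tau|n^z|\le|\vec\eta| .\tag{8}
$$

For every configuration there is a periodic positive semidefinite matrix $G$ with $G_{ii}=1$ such that, on all bonds,

$$
|t_{ij}-m^z_{ij}G_{ij}|\le C\,|\vec\eta_{ij}|^2/\tau .\tag{9}
$$

In model (R) we take $G_{ij}\equiv1$. Indeed, $t_{ij}=|\vec m|\le(|\vec m|^2+\tau^2)/2\tau$, so that

$$
0\le t_{ij}-m^z_{ij}\le|\vec\eta_{ij}|^2/2\tau .\tag{10}
$$

For model (B), $G$ is constructed in Appendix A.

Set $\tilde\rho_{ji}=G_{ij}\rho_{ji}$. The Schur product theorem, applied to $\rho$ and to $1-\rho$, shows that $0\le\tilde\rho\le1$. The density is unchanged, and $|\rho_{ij}|\le1/2$ for $i\neq j$. Define

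$$
v_i=S_i^z-\tau,\qquad V_v=\tfrac12(v\epsilon+\epsilon v),\qquad \xi=\epsilon-\mu,\qquad Q=\tilde\rho-\Pi,\qquad X={\rm tr}\,\xi Q .
$$

The hopping operator with amplitudes $m^z_{ij}$ is $\tau\epsilon+V_v$, and $-{\rm tr}(\tau\epsilon+V_v)\Pi=WM$. Therefore

$$
\Gamma\le-\tau X-{\rm tr}\,V_vQ+C\mathcal D/\tau .\tag{11}
$$

**2. Response of the Fermi sea.** Label the blocks of $Q$ by $+$ and $-$ according to the sign of $\xi$. We have $Q^{++}-Q^{--}-Q^2=\tilde\rho-\tilde\rho^2\ge0$, and hence [11]

$$
X={\rm tr}\,|\xi|(Q^{++}-Q^{--})\ \ge\ {\rm tr}\,|\xi|Q^2=\sum_q\int\Lambda\,|Q_q(k)|^2 .\tag{12}
$$

Here $\int$ is the average over $k$ in the Brillouin zone, and $Q_q(k)$ is the matrix element from $k$ to $k+q$. We also use

$$
u=\tfrac12(\epsilon_{k+q}+\epsilon_k),\qquad w=\tfrac12(\epsilon_{k+q}-\epsilon_k),\qquad 
\Lambda=\tfrac12(|\xi_k|+|\xi_{k+q}|)=\max(|u-\mu|,|w|).
$$

The corresponding matrix element of $V_v$ is $v_qu$.

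Let $c^2=\sum_\alpha\cos^2(q_\alpha/2)$, which vanishes only at the nesting vector $(\pi,\dots,\pi)$. Put $\hat c=\max(c,|\mu|)$ and $r=W_*/d$. Appendix B proves three estimates. First, for $c<1/2$,

$$
\int\frac{u^2}{2\Lambda}\le c^2\left(r\ln_+\frac1{\hat c}+C\right).\tag{13}
$$

Second, for $|\mu|\le c<1/2$ and $\delta_0=|\mu|+2\sqrt d\,c$,

$$
\int_{|w|>\delta_0}\frac{u^2}{2|w|}\ge c^2\left(r\ln\frac1c-C\right).\tag{14}
$$

Third, let $\mu\ne0$, and let $g$ be a real periodic function whose Fourier components all have $c\ge1/2$. Then

$$
|{\rm tr}\,gQ|^2\le CL_\mu X\langle g^2\rangle,\qquad L_\mu=1+\ln_+(1/|\mu|).\tag{15}
$$

Equation (15) is a lattice version of the positive-density Lieb–Thirring inequality of Frank, Lewin, Lieb and Seiringer [12], and we follow their method.

**3. Upper bound.** The logarithm in (13) grows without limit as $c\to0$ at $\mu=0$. It is cut off by the constraint (8), which makes a staggered $S^z$ costly. To use this fact without losing accuracy, we truncate $v$.

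Let $a=\frac12(1+\ell)^{-1/2}$ and $f_i=\max(-a,\min(v_i,a))$. On each bond set

$$
p=\tfrac12(f_i+f_j),\qquad n'=\tfrac12(f_i-f_j),\qquad \tilde p=\eta^z-p .
$$

Both $f$ and $v-f$ are odd nondecreasing functions of $v$. Thus $p\tilde p\ge0$ and $|n'|\le\min(|n^z|,a)$. From (8) and $(\tau+\eta^z)^2\ge\tau^2/2-(\eta^z)^2$ we obtain

$$
|\vec\eta|^2\ge(\eta^z)^2+(\tau+\eta^z)^2n'^2\ge(1-a^2)(p^2+\tilde p^2)+\tfrac12\tau^2n'^2 .
$$

Write $n'^2=y^2-p^2$ with $y^2=(f_i^2+f_j^2)/2$. If $\tilde p\ne0$, then $y^2\ge a^2/2$. Hence on every bond $\tilde p^2/2+\tau^2y^2/4\ge\tau a|\tilde p|/2$. Summing over bonds and using $d\ge2$ gives

$$
\langle p^2\rangle+\tfrac12\tau^2\langle f^2\rangle+\tfrac12\tau a\langle|\tilde p|\rangle\le\frac{\mathcal D}{\kappa},\qquad \kappa=1-a^2-\frac{\tau^2}2\ge\frac14 .\tag{16}
$$

Now decompose $V_v=V_{v-f}+\mu g+V_1$, where $g$ is the part of $f$ with $c\ge1/2$. The operator $V_1$ has matrix elements $f_qF$, where $F=u$ for $c<1/2$ and $F=u-\mu$ for $c\ge1/2$. Note that $\sum_q|f_q|^2c^2=\langle p^2\rangle$, so $\langle g^2\rangle\le4\langle p^2\rangle$.

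Put $b=|\mu|/4d\le1/2$. Using $|Q_{ij}|\le1$, Eq. (15), and the Cauchy–Schwarz inequality with (12), respectively, we find

$$
\begin{aligned}
|{\rm tr}\,V_{v-f}Q|&\le2\langle|\tilde p|\rangle,\\
|\mu\,{\rm tr}\,gQ|&\le b\tau X+C|\mu|L_\mu\langle p^2\rangle/\tau,\\
|{\rm tr}\,V_1Q|&\le(1-b)\tau X+\frac{Y}{2(1-b)\tau},\qquad Y=\sum_q|f_q|^2\int\frac{F^2}{2\Lambda}.
\end{aligned}\tag{17}
$$

The second term is absent when $\mu=0$. Since $|\mu|L_\mu\le C$, Eq. (11) becomes

$$
2\tau\Gamma\le(1+2b)Y+C\langle p^2\rangle+4\tau\langle|\tilde p|\rangle+C\mathcal D .\tag{18}
$$

For $c\ge1/2$ we have $F^2/\Lambda\le|u-\mu|\le Cc^2$. For $c<1/2$ we use (13), together with

$$
c^2\ln_+(1/\hat c)\le c^2\ell+\tfrac15\tau^2(1+2\ell).\tag{19}
$$

Inequality (19) is immediate if $|\mu|\ge\sigma$. Otherwise $\ell=\ln(1/\sigma)$, and we use $c^2\ln_+(\sigma/c)\le\sigma^2/5$. Moreover $\sigma^2\le\tau$ implies $\ln(1/\tau)\le2\ell$, so $\sigma^2\le\tau^2(1+2\ell)$.

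Because $b\ell\le C$, the first two terms on the right of (18) are at most

$$
(r\ell+A)\left(\langle p^2\rangle+\tfrac12\tau^2\langle f^2\rangle\right),
$$

with $A$ depending only on $d$. Enlarge $A$ so that $(r\ell+A)a\ge8$ for all $\ell\geq0$. Then (16) also controls the third term, and

$$
2\tau\Gamma\le\left(\frac{r\ell+A}{\kappa}+C\right)\mathcal D\le(r\ell+C)\,\mathcal D .
$$

The last step uses $\ell a^2\le1/4$ and $\ell\tau^2\le\tau^2\ln(1/\tau)\le C$. Thus $H_c\le W_*\ell+C$.

**4. Lower bound.** First take a uniform canted state with $\tau'\neq\tau$, and fill its levels up to $\tau\mu$. Then $\mathcal D=d(\tau-\tau')^2$. Also $\Gamma=\tau'\omega(\tau\mu/\tau')-\tau\mu x-W\tau'$, where $\omega(\mu)=\int(\mu-\epsilon_k)_+=W+\mu x$. This $\Gamma$ is nonnegative, and $\omega''=\nu$. Letting $\tau'\to\tau$ for $\mu\neq0$, we recover the compressibility criterion of Refs. [2,3], now in a field:

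$$
H_c\ge\mu^2\nu(\mu)-W .\tag{20}
$$

In all cases $H_c\ge-W$, so we may assume that $\max(|\mu|,\sigma)<1/4$.

Choose a commensurate $q$ with $\max(|\mu|,\sigma)\le c\le2\max(|\mu|,\sigma)$, and set

$$
\vec S_i=\big((-1)^i\sin\vartheta_i,\,0,\,\cos\vartheta_i\big),\qquad \vartheta_i=\gamma+\lambda\sqrt2\cos(q\cdot i).
$$

In both models $t_{ij}=\cos\frac12(\vartheta_i+\vartheta_j)$. As $\lambda\to0$, with the other parameters fixed,

$$
\mathcal D=\lambda^2\left[c^2\sin^2\gamma+\tau^2(d-c^2)\right]+O(\lambda^3).
$$

Let $V$ be the part of $V_v$ linear in $\lambda$, and take $\rho=e^B\Pi e^{-B}$ with $B$ anti-Hermitian. We let $B$ connect an occupied $k$ to an empty $k'=k\pm q$ only when $\epsilon_{k'}-\epsilon_k>2\delta_0$, with

$$
B_{k'k}=-\frac{V_{k'k}}{\tau(\epsilon_{k'}-\epsilon_k)} .
$$

This operator is bounded and of order $\lambda$. Since $|u-\mu|\le\delta_0$, every pair with $|w|>\delta_0$ lies across the Fermi level.

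The difference $t_{ij}-m^z_{ij}$ is nonnegative and of order $\lambda^2$, while $\Pi_{ij}=W/2d>0$ on bonds. Its contribution to $\Gamma$ is therefore nonnegative up to $O(\lambda^3)$. Expanding the remaining terms to second order gives

$$
\Gamma\ge\frac{\lambda^2\sin^2\gamma}{2\tau}\int_{|w|>\delta_0}\frac{u^2}{2|w|}+O(\lambda^3).
$$

By (14), this implies

$$
H_c+W\ge\frac{W_*\ell-C}{1+d\tau^2/(c^2\sin^2\gamma)} .
$$

Here $\sin^2\gamma\ge15/16$ and $\tau^2/c^2\le1/(1+\ln(1/\tau))\le1/(1+\ell)$. Hence $H_c\ge W_*\ell-C$, which completes the proof of Theorem 1.

**5. Weak fields in two dimensions.** By particle–hole symmetry we may take $\mu=-s\le0$. As trial states we use rectangular islands like those of Ref. [6], with the hopping inside each island reduced to $\tau$.

Place the spins in the $xy$ plane at angles $\Phi_1(i_1)+\Phi_2(i_2)$. Each $\Phi_\alpha$ changes in steps of $\pm2\gamma$ or $\pm\pi$, with signs chosen to make it periodic. In both models the hopping is then $\tau$ inside identical rectangular blocks, and zero between them.

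Let $\beta$ be the number of intra-block bonds per site. Let $\omega_B(s)$ be the sum, per site, of $(\lambda_n-s)_+$ over the eigenvalues $\lambda_n$ of the adjacency matrix of a block. Filling the levels below $\tau\mu$ gives $M=0$, $\mathcal D=\tau^2(2+\beta)$ and $\Gamma=\tau(\omega_B+sx)$. Thus, for every $\tau$,

$$
H_c\ge\frac{4}{2+\beta}\,(\omega_B+sx)-W .\tag{21}
$$

Appendix C shows that (20) and (21) together give $H_c>0.003$ at every filling. This proves Theorem 2.

## IV. PHASE DIAGRAM

For $x\ne1/2$, Eq. (6) bounds $H_c$ independently of $J$. The canted metal is therefore the exact ground state throughout the window

$$
W_*\ln_+(1/|\mu|)+C<H\le4dJ-W .\tag{22}
$$

In this window $M=(W+H)/4dJ$ exactly. When the window is not empty, the saturation field is exactly $4dJ-W$.

At $x=1/2$ the threshold keeps growing with the superexchange. Define

$$
H_*=W_*\left[\ln J-\tfrac32\ln\ln J\right].\tag{23}
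$$

Let $J$ be large. The function $\sigma(\tau)$ is increasing, and at $H=H_*$ it is of order $(\ln J)^{3/2}/J$. By (6), the canted state is the ground state for $H_*+C<H\le4dJ-W_*$, and it is not a ground state for $0\le H<H_*-C$. In 2D the prefactor in (23) is $4t_0/\pi^2$ in the notation of GLN.

The constants can be made explicit for model (R) in 2D at $x=1/2$. Omit the truncation and use (10), which gives $2\tau\Gamma\le\mathcal D+Y$. Since $\Lambda\ge|u|$ and $\int u^2=2c^2$, we have $Y\le\sum_q|v_q|^2c/\sqrt2$. By (8), $2\langle v^2\rangle\le(1+\tau^{-2})\mathcal D$. The Cauchy–Schwarz inequality then yields

$$
H_c\le2-\frac8{\pi^2}+\sqrt{1+\tau^{-2}} .\tag{24}
$$

In particular, the saturation field equals $8J-8/\pi^2$ whenever $J>(2+\sqrt2)/8\approx0.43$.

The same threshold controls local order as $T\to0$, with the thermodynamic limit taken first. For given spins, the carrier free energy lies within $T\ln2$ per site of the carrier ground-state energy. Confining each spin to a cap of radius $T$ about a fixed periodic configuration costs $O(T\ln(1/T))$ per site. By the Gibbs variational principle, the mean energy therefore tends to the ground-state energy, and (7) has two consequences:

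- For $H>H_c$, the thermal average of $\mathcal D$ is $O(T\ln(1/T))$. Neighbouring spins lock into the canted pattern.
- For $H<H_c$, this average stays bounded away from zero as $T\to0$.

## V. DISCUSSION

GLN concluded that canting requires a magnetic field. Theorems 1 and 2 establish this at $T=0$ in 2D without approximation, but they change the scale of the field. In mean field theory the required field is set by the temperature and vanishes with it. The exact threshold is set by the hopping. It also carries a Peierls logarithm, produced by modulations of $S^z$ near the nesting vector, which a single-site theory cannot describe.

The difference matters for the parameters of Fig. 3 in Ref. [2]. In our units these are $x=0.4$, $J=0.12$ and $H=0.02$. Since $W\le8/\pi^2$, Eq. (3) gives $\mathcal E_{\rm can}+2J>-0.360$. Antiparallel ferromagnetic chains give $\mathcal E+2J=2J-(2/\pi)\sin\pi x<-0.365$. The canted state shown there is thus not the ground state.

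At $H=0$ and $T\to0$, the mean field energies of the undersaturated phases of GLN coincide with $\mathcal E_{\rm can}$. By Theorem 2, the true ground-state energy is strictly lower. That theorem also extends the zero-field exclusion of canting in Ref. [5] to every filling and coupling, and to a finite range of fields.

Several questions remain open. We have not identified the ground state below $H_c$, nor computed the bounded term in (6). For $d\ge3$ we have shown $H_c>0$ only where (6) or (20) implies it. Our statements at $T>0$ concern local order, not long-range order. Quantum spins and finite Hund's coupling are not covered.

## APPENDIX A: DERIVATION OF EQN. (9) WITH BERRY PHASES

Choose the gauge

$$
z_i=\left(\cos\tfrac{\vartheta_i}2,\ (-1)^i\sin\tfrac{\vartheta_i}2\,e^{i\varphi_i}\right),
$$

so that $\varphi_i$ is the staggered azimuthal angle. On a bond, let $\psi\in(-\pi,\pi]$ equal $\varphi_j-\varphi_i$ modulo $2\pi$. Then

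$$
t_{ij}=\cos\tfrac{\vartheta_i}2\cos\tfrac{\vartheta_j}2-\sin\tfrac{\vartheta_i}2\sin\tfrac{\vartheta_j}2\,e^{i\psi}.
$$

Write $\eta=|\vec\eta_{ij}|$. If $\eta\ge\tau/20$, any admissible $G$ satisfies (9), because the left side is at most $2|\vec m|\le2(\tau+\eta)$. We may therefore assume $\eta<\tau/20$. By (8), both spins then have $|S^z-\tau|\le1/10$.

**1. The case $\tau\le1/2$.** Here $\sin\vartheta\ge0.8$ on both sites. Equation (8) gives $|\vartheta_i-\vartheta_j|\le C\eta/\tau$. The inequality $|\vec m^\perp|^2\ge\sin\vartheta_i\sin\vartheta_j\sin^2(\psi/2)$ gives $|\psi|\le C\eta$.

With $\vartheta_\pm=(\vartheta_i\pm\vartheta_j)/2$ we have $m^z=\cos\vartheta_+\cos\vartheta_-$, and

$$
t_{ij}=\cos\vartheta_++\tfrac12(\cos\vartheta_--\cos\vartheta_+)(1-e^{i\psi})=m^z-\tfrac i2(1-\tau)\psi+O(\eta^2/\tau).
$$

The phase in this expression is locally a gauge transformation, but not around vortices of $\varphi$. We remove it by averaging over single-valued gauge transformations. Let $l$ be a random integer with mean $(1-\tau)/2\tau$, supported on the two nearest integers, and set

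$$
G_{ij}=\mathbb E\,e^{-il(\varphi_j-\varphi_i)} .
$$

This matrix is positive semidefinite with unit diagonal. On the bond,

$$
G_{ij}=1-i\psi\,\frac{1-\tau}{2\tau}+O(\eta^2/\tau^2).
$$

Multiplying by $m^z=\tau+O(\eta)$ proves (9).

**2. The case $\tau>1/2$.** Put $y_i=(\cos\frac{\vartheta_i}2,\ \sin\frac{\vartheta_i}2e^{-i\varphi_i})$ and $g_{ij}=y_i^\dagger y_j$. Define

$$
G_{ij}=(2-\tau^{-1})\,g_{ij}+(\tau^{-1}-1)\,g_{ij}^2 .
$$

By the Schur product theorem, $G$ is positive semidefinite, and its diagonal entries equal 1.

Let $\zeta=|y_i-y_j|$. Away from the south pole, $y_i$ is a smooth function of $((-1)^i\vec S_i^\perp,S_i^z)$. Hence $\zeta\le C(|\vec m^\perp|+|n^z|)\le C\eta$. Direct substitution gives

$$
{\rm Im}\,g_{ij}={\rm Im}\,t_{ij}=O(\zeta),\qquad {\rm Re}\,g_{ij}=1-\zeta^2/2,\qquad |{\rm Re}\,t_{ij}-m^z|\le\zeta^2/2 .
$$

Thus $G_{ij}=1+i\,{\rm Im}\,t_{ij}/\tau+O(\zeta^2)$, and

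$$
t_{ij}-m^zG_{ij}=-i\,\eta^z\,{\rm Im}\,t_{ij}/\tau+O(\zeta^2)=O(\eta^2).
$$

## APPENDIX B: DERIVATION OF EQNS. (13)–(15)

Let $c_\alpha=|\cos(q_\alpha/2)|$ and $s_\alpha=|\sin(q_\alpha/2)|$. After shifting and reflecting the integration variables,

$$
u=-2\sum_\alpha c_\alpha\cos K_\alpha,\qquad w=2\sum_\alpha s_\alpha\sin K_\alpha,\qquad |u|\le2\sqrt d\,c .
$$

**1. The logarithmic term.** Let $c<1/2$, so that $s_\alpha^2>3/4$. In $\int u^2\phi(w)$ the cross terms vanish under $K_\alpha\to\pi-K_\alpha$. Integration by parts then gives

$$
\int u^2\phi(w)=\sum_\alpha c_\alpha^2\int_{\mathbb R}\phi(E)\varrho_\alpha(E)\,dE,\qquad 
\varrho_\alpha(E)=\frac2{s_\alpha}\int_{w>E}\sin K_\alpha .\tag{B1}
$$

These functions are bounded. For $E=0$ and all $s_\alpha=1$, they equal $r$.

Put $w_0=2\sum_\alpha\sin K_\alpha$. The conditions $w>E$ and $w_0>0$ differ only where $|w_0|\le|E|+2c^2$. This set has measure at most $C(|E|+c^2)^{1/2}$, so

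$$
|\varrho_\alpha(E)-r|\le C(|E|^{1/2}+c).\tag{B2}
$$

Integrating over $\delta_0<|E|<1$ proves (14). If $\delta_0\ge1$, that estimate is trivial.

For (13), write

$$
\int\frac{u^2}{2\Lambda}=\int_0^\infty\frac{N(\delta)}{2\delta^2}\,d\delta,\qquad N(\delta)=\int_{\Lambda<\delta}u^2 .
$$

Since $\Lambda\ge|w|$, Eqs. (B1) and (B2) give $N(\delta)\le2\delta c^2(r+C\delta^{1/2}+Cc)$. Also $N\le2c^2$. The range $\delta\ge\hat c$ therefore contributes at most $c^2(r\ln_+(1/\hat c)+C)$. It remains to prove

$$
N(\delta)\le Cc^2\delta\,(\delta/\hat c)^{1/4}\qquad(\delta\le\hat c).\tag{B3}
$$

**2. Proof of (B3).** If $|\mu|\ge4\sqrt d\,c$, then $\Lambda\ge|\mu|/2=\hat c/2$. In this case (B3) follows from $N\le Cc^2\delta$.

Otherwise $c\le\hat c\le Cc$. On the set $\Lambda<\delta$ we have $|u|\le|\mu|+\delta$, so

$$
N(\delta)\le2(|\mu|+\delta)\sum_\alpha c_\alpha I_\alpha,\qquad I_\alpha=\int_{\Lambda<\delta}|\cos K_\alpha| .\tag{B4}
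$$

With the other coordinates fixed, the integral over $K_\alpha$ is at most $C\delta$. This proves (B3) for $\delta\ge|\mu|$. For $\delta<|\mu|$ it suffices to show that $I_\alpha\le C\delta(\delta/|\mu|)^{1/4}$.

Choose $\beta\ne\alpha$ so that $\max(c_\alpha,c_\beta)\ge c/\sqrt d$, and fix the remaining $d-2$ coordinates. Then

$$
\mu-u=\mu'+2c_\alpha\cos K_\alpha+2c_\beta\cos K_\beta,\qquad 
w=w'+2s_\alpha\sin K_\alpha+2s_\beta\sin K_\beta ,
$$

with $|\mu'|\le Cc$ and $|w'|\le C$. Suppose that $\Lambda<\delta$ for some $K_\alpha$. Eliminating $K_\alpha$ by $\cos^2K_\alpha+\sin^2K_\alpha=1$ shows that

$$
\left|(\mu'+2c_\beta\cos K_\beta)^2+\frac{c_\alpha^2}{s_\alpha^2}(w'+2s_\beta\sin K_\beta)^2-4c_\alpha^2\right|\le Cc\delta .\tag{B5}
$$

The expression inside the modulus is a trigonometric polynomial of degree two in $K_\beta$. Its coefficients of $\cos K_\beta$ and $\cos2K_\beta$ are $4\mu'c_\beta$ and $2(c_\beta^2-c_\alpha^2)/s_\alpha^2$. The first has modulus at least $|\mu'|c/C$ if $c_\beta\ge c_\alpha/2$, and the second does otherwise.

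By the Remez inequality, a trigonometric polynomial of degree two with a coefficient of modulus $A$ has modulus below $\varepsilon$ on a set of measure at most $C(\varepsilon/A)^{1/4}$. Hence (B5) confines $K_\beta$ to a set of measure at most $C(\delta/|\mu'|)^{1/4}$.

In 2D, $\mu'=\mu$ and the proof is complete. For $d\ge3$ we need the average of $|\mu'|^{-1/4}$ over the remaining coordinates to be at most $C|\mu|^{-1/4}$. If all the remaining $c_{\alpha'}$ are below $|\mu|/4d$, then $|\mu'|\ge|\mu|/2$. If one of them is not, we integrate over its coordinate, using

$$
\int_0^{2\pi}|y+2c_{\alpha'}\cos K|^{-1/4}\,dK\le Cc_{\alpha'}^{-1/4}\qquad\text{for all real }y .
$$

This proves (B3), and with it (13).

**3. The density inequality.** We treat the diagonal blocks of $Q$ by Rumin's method [13]. Since $\nu(E)\le C(1+\ln_+(1/|E|))$, the set $|\xi_k|\le E$ has measure at most $CL_\mu E$.

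Let $B$ be $Q^{++}$ or $-Q^{--}$, so that $0\le B\le1$. Let $P_E$ project on $|\xi|>E$. The triangle inequality gives

$$
\|B^{1/2}P_E|i\rangle\|\ge\sqrt{B_{ii}}-\sqrt{CL_\mu E}.
$$

Therefore

$$
{\rm tr}\,|\xi|B=\int_0^\infty{\rm tr}(P_EBP_E)\,dE\ \ge\ \left\langle\int_0^\infty\left(\sqrt{B_{ii}}-\sqrt{CL_\mu E}\right)_+^2dE\right\rangle=\frac{\langle B_{ii}^2\rangle}{6CL_\mu}.
$$

By (12), these blocks satisfy (15).

For the off-diagonal blocks, (12) and the Cauchy–Schwarz inequality reduce (15) to a bound on the Lindhard function:

$$
\chi(q)=\int_{|u-\mu|<|w|}\frac1{2|w|}\le CL_\mu\qquad(c\ge1/2).\tag{B6}
$$

The integrand of $\chi$ equals $\frac12\int_{-1}^1\delta(u+yw-\mu)\,dy$. Up to shifts of the $K_\alpha$, $u+yw$ is a tight-binding dispersion with hopping amplitudes

$$
R_\alpha(y)=\sqrt{y^2+(1-y^2)c_\alpha^2}.
$$

Thus $\chi=\int_0^1\nu(\mu;R(y))\,dy$, where $\nu(\,\cdot\,;R)$ is the anisotropic density of states. This identity holds for almost every $\mu$, and Fatou's lemma extends the resulting bound to all $\mu\ne0$.

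Order the directions so that $c_1$ is largest. Then $R_1\ge1/(2\sqrt d)$, and $y\le R_\alpha\le1$ for all $\alpha$.

For $d\ge3$, each one-dimensional density of states has $L^{3/2}$ norm $CR_\alpha^{-1/3}$. Young's inequality gives $\nu\le C(R_1R_2R_3)^{-1/3}\le Cy^{-2/3}$, which proves (B6).

For $d=2$, let $P=[(R_1+R_2)^2-\mu^2/4]/4R_1R_2$, and let $\mathcal K$ be the complete elliptic integral as a function of its parameter. The standard formula is

$$
2\pi^2\sqrt{R_1R_2}\;\nu=\begin{cases}\mathcal K(P),&0\le P<1,\\ \mathcal K(1/P)/\sqrt P,&P>1,\end{cases}
$$

with $\nu=0$ for $P<0$. It gives $\nu\le Cy^{-1/2}(1+\ln_+(1/|1-P|))$.

Put $\Delta(y)=R_1-R_2$. The ratio $\Delta/(1-y^2)=(c_1^2-c_2^2)/(R_1+R_2)$ is nonincreasing in $y$. Let $y_0$ solve $\Delta(y_0)=|\mu|/2$, and set $y_0=0$ if there is no solution. Monotonicity gives $\big|\Delta-|\mu|/2\big|\ge\frac12|\mu|\,|y^2-y_0^2|$. Hence

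$$
|1-P|=\frac{|\mu^2/4-\Delta^2|}{4R_1R_2}\ge\frac{\mu^2}{16}\,|y^2-y_0^2| .
$$

Integration over $y$ yields (B6), uniformly in $y_0$.

## APPENDIX C: THE WEAK-FIELD BOUND IN 2D

On the square lattice, $\nu(E)=\mathcal K(1-E^2/16)/2\pi^2$. On $0<E<4$ this function decreases to $1/4\pi$. The product $E\nu(E)$ increases, as is clear from the integral defining $\mathcal K$. We also use the bounds [14]

$$
\ln\frac{16}E\le2\pi^2\nu(E)\le\left(1+\frac{E^2}{64}\right)\ln\frac{16}E .\tag{C1}
$$

With $s=|\mu|$, we have $x=\frac12-\int_0^s\nu\,dE$ and $W=\frac8{\pi^2}-\int_0^sE\nu\,dE$. Put $A=4/(2+\beta)$. Equation (21) becomes

$$
H_c\ge A\left(\omega_B+\frac s2\right)-\frac8{\pi^2}-\Psi(s),\qquad \Psi(s)=\int_0^s(As-E)\,\nu(E)\,dE .\tag{C2}
$$

For $A\geq1$ we have $\Psi''=A\nu+(A-1)(s\nu)'\ge A\nu$. Equation (C1) gives

$$
\Psi(s)\le\left(1+\frac{s^2}{64}\right)\frac{s^2}{2\pi^2}\left[\left(A-\frac12\right)\ln\frac{16}s+A-\frac14\right].\tag{C3}
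$$

We use three kinds of block:

- For an infinite chain, $\omega_B''\ge1/2\pi$, so $\omega_B\ge2/\pi-s/2+s^2/4\pi$.
- A $3\times3$ block has positive eigenvalues $2\sqrt2,\sqrt2,\sqrt2$, so $\omega_B=(4\sqrt2-3s)/9$ for $s\le\sqrt2$.
- For a $2\times2$ block, $\omega_B=(2-s)/4$ for $s\le2$.

With these expressions, the right side of (C2) is concave on each interval in the table. For the chain this follows from $\frac43\nu>\frac2{3\pi}$ on $s\le0.6$, by (C1). It is therefore enough to evaluate (C2) and (C3) at the endpoints. The values are rounded down.

| Block | $A$ | $A(\omega_B+s/2)\ge$ | Interval of $s$ | Left end | Right end |
|---|---|---|---|---|---|
| chain | $4/3$ | $(8+s^2)/3\pi$ | $[0,\,0.6]$ | 0.038 | 0.0063 |
| $3\times3$ | $6/5$ | $8\sqrt2/15+s/5$ | $[0.6,\,0.8]$ | 0.0040 | 0.0038 |
| $2\times2$ | $4/3$ | $(2+s)/3$ | $[0.8,\,1.4]$ | 0.0055 | 0.0041 |

For $1.4\le s\le3.9$ we take single-site blocks, that is, the Néel state. Monotonicity of $\nu$ gives $W\le x(4+s)/2$ and $x\ge(4-s)/4\pi$. Hence

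$$
H_c\ge2sx-W\ge\frac{(4-s)(3s-4)}{8\pi}>0.02 .
$$

For $s\ge3.9$, Eq. (20) gives $H_c\ge s^2/4\pi-8/\pi^2>0.39$. These intervals cover all fillings.

## References

1. P.-G. de Gennes, Phys. Rev. **118**, 141 (1960).
2. D. I. Golosov, M. R. Norman, and K. Levin, Phys. Rev. B **58**, 8617 (1998); cond-mat/9805238.
3. M. Yu. Kagan, D. I. Khomskii, and M. V. Mostovoy, Eur. Phys. J. B **12**, 217 (1999).
4. S. Yunoki et al., Phys. Rev. Lett. **80**, 845 (1998); D. P. Arovas and F. Guinea, Phys. Rev. B **58**, 9150 (1998).
5. M. Yamanaka, W. Koshibae, and S. Maekawa, Phys. Rev. Lett. **81**, 5604 (1998).
6. H. Aliaga, B. Normand, K. Hallberg, M. Avignon, and B. Alascio, Phys. Rev. B **64**, 024422 (2001).
7. J. L. Alonso et al., Phys. Rev. B **64**, 054408 (2001).
8. N. Shannon and A. V. Chubukov, Phys. Rev. B **65**, 104418 (2002).
9. D. I. Golosov, Phys. Rev. Lett. **84**, 3974 (2000).
10. E. Müller-Hartmann and E. Dagotto, Phys. Rev. B **54**, R6819 (1996).
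11. V. Bach, J.-M. Barbaroux, B. Helffer, and H. Siedentop, Commun. Math. Phys. **201**, 445 (1999).
12. R. L. Frank, M. Lewin, E. H. Lieb, and R. Seiringer, Phys. Rev. Lett. **106**, 150402 (2011); Duke Math. J. **162**, 435 (2013).
13. M. Rumin, Duke Math. J. **160**, 567 (2011).
14. *NIST Digital Library of Mathematical Functions*, Eq. 19.9.2.
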